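\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\epsilon}{\varepsilon}

\title{The Multi-Depot TSP:\\ Beating Tree Doubling by Delaying Merges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Multi-Depot TSP asks for a shortest collection of cycles that visit all points of a metric space, where each cycle must pass through one of several given depots. Doubling a spanning forest gives a $2$-approximation. Constant ratios below $2$ were previously known only with a running time exponential in the number of depots.

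We give a deterministic polynomial-time algorithm with ratio $1+\frac{1}{\sqrt2}<1.708$ for any number of depots, and we show that its analysis is tight. Our starting point is the idea of Paschmanns and Traub to treat merge times in moat growing as a design choice, and to delay merges while keeping a valid lower bound. We delay the merges with components that already contain a depot. The resulting forest can be more expensive than a minimum one, but its parities are cheaper to correct.

More generally, we break the factor $2$ for the cycle versions of two classes of problems studied by Goemans and Williamson. We obtain the ratio $\frac{5+\sqrt5}{4}<1.81$ for every downwards monotone function and $\frac53$ for every proper function.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The Multi-Depot TSP is the basic routing problem for a fleet of vehicles stationed at different places. An instance consists of a complete graph $G=(V,E)$, nonnegative edge costs $c$ satisfying the triangle inequality, and a nonempty set $D\subseteq V$ of \emph{depots}. The other vertices are \emph{clients}. We look for cycles of minimum total cost such that every vertex lies on exactly one cycle and every cycle contains exactly one depot. A cycle may consist of a single vertex, or of one edge traversed twice. We denote the optimum value by $\opt$.

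With one depot this is the metric TSP. For that problem, Christofides \cite{Chr76} and Serdyukov \cite{Ser78} improved on doubling a minimum spanning tree by adding only a cheapest correction of its odd degrees. This yields the ratio $\frac32$, which Karlin, Klein, and Oveis Gharan \cite{KKO21} lowered slightly.

With $d=|D|$ depots, tree doubling still works: contract $D$, compute a minimum spanning tree, and double it. This is a $2$-approximation \cite{RSD07}. Parity correction, however, loses its power. A cycle of an optimum solution may contain an odd number of the vertices whose parity is wrong, so half of that solution no longer suffices to pair them up. Xu, Xu, and Rodrigues \cite{XXR11} showed that the natural extension of Christofides' algorithm has ratio exactly $2-\frac1d$ for $d\ge2$.

Better guarantees are known for few depots. Xu and Rodrigues \cite{XR15} achieve the ratio $\frac32$ in polynomial time for constant $d$, and Traub, Vygen, and Zenklusen \cite{TVZ22} reduce the case of constant $d$ to the TSP with an arbitrarily small loss. Deppert, Kaul, and Mnich \cite{DKM23} give a randomized $(\frac32+\epsilon)$-approximation with running time $(1/\epsilon)^{O(d\log d)}|V|^{O(1)}$. To our knowledge, it has remained open whether any constant ratio below $2$ is achievable in polynomial time when $d$ is part of the input.

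\subsection{Our Contributions}

Our main result answers this question.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time $\bigl(1+\frac1{\sqrt2}\bigr)$-approximation algorithm for the Multi-Depot TSP.
\end{theorem}

The algorithm builds on the \emph{merge plans} of Paschmanns and Traub \cite{PT26}, who introduced them to bound the integrality gap of the Bidirected Cut Relaxation for Steiner Tree. A merge plan prescribes when sets of terminals are united. Their insight is that one can merge later than a minimum spanning tree suggests and still certify a lower bound. We apply this idea to a different end: a delayed merge plan determines the forest that we buy, and the gap between its value and $\opt$ helps to pay for correcting the parities. We do not need any theorem from \cite{PT26}.

The delay is governed by a parameter $\alpha\in(0,1]$. For $\alpha=1$ our algorithm starts from a minimum spanning tree of $G/D$, and for $\alpha=\frac12$ it starts from the primal-dual forest of Goemans and Williamson \cite{GW95}. Neither choice gives a ratio below $2$. We use $\alpha=\frac1{\sqrt2}$, and the next theorem shows that both this choice and our analysis are best possible for the algorithm.

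\begin{theorem}\label{thm:lower}
For every $\alpha\in(0,1]$, the approximation ratio of Algorithm~1 for the Multi-Depot TSP is at least $\max\{1+\alpha,\,1+\frac1{2\alpha}\}\ge1+\frac1{\sqrt2}$.
\end{theorem}

Theorem~\ref{thm:main} extends to \emph{Location Routing} without capacities, where each depot has an opening cost that is paid if the depot is used. A $2$-approximation for this problem is due to Goemans and Williamson \cite{GW94,GW97}.

\begin{corollary}\label{cor:location}
Location Routing has a polynomial-time $\bigl(1+\frac1{\sqrt2}\bigr)$-approximation algorithm.
\end{corollary}

Our approach also applies when the depots are replaced by more general conditions on the cycles.

\begin{definition}[$f$-Cycle Cover]
Let $f$ map the nonempty subsets of $V$ to $\{0,1\}$, with $f(V)=0$. A set $S$ is \emph{active} if $f(S)=1$ and \emph{inactive} otherwise. The \emph{$f$-Cycle Cover} problem asks for a cheapest partition of $V$ into cycles whose vertex sets are inactive. The function $f$ is given by an oracle. It is called
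\begin{itemize}
\item \emph{downwards monotone} if every nonempty subset of an active set is active;
\item \emph{proper} if $f(S)=f(V\setminus S)$ for $\emptyset\ne S\subsetneq V$ and the union of two disjoint inactive sets is inactive.
\end{itemize}
\end{definition}

The Multi-Depot TSP corresponds to the downwards monotone function whose active sets are those without a depot. Indeed, if a cycle contains several depots, we can skip all but one of them and turn the others into single-vertex cycles. Another downwards monotone example requires every cycle to contain at least $k$ vertices. For both classes of functions, doubling the forests of Goemans and Williamson \cite{GW95,GW97} gives the ratio $2$, and we are not aware of a better general bound.

\begin{theorem}\label{thm:monotone}
For downwards monotone functions $f$, the $f$-Cycle Cover problem has a polynomial-time $\frac{5+\sqrt5}{4}$-approximation algorithm.
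\end{theorem}

For proper functions no delay is needed, and our parity correction lemma alone gives the following by-product.

\begin{theorem}\label{thm:proper}
For proper functions $f$, the $f$-Cycle Cover problem has a polynomial-time $\frac53$-approximation algorithm.
\end{theorem}

This includes the \emph{Steiner Multicycle} problem, in which each of several given groups of vertices must lie on a common cycle. Fernandes, Lintzmayer, and Moura \cite{FLM22} gave a $3$-approximation for that problem. We leave open whether the ratio $\frac32$ can be reached in polynomial time for any of these problems.

\subsection{Further Related Work}

The merge plans of \cite{PT26} generalize a dual growth procedure of Byrka, Grandoni, and Traub \cite{BGT24}. Moats that grow for longer than usual are also central to the better-than-$2$ approximations for Steiner Forest by Ahmadi, Gholami, Hajiaghayi, Jabbarzade, and Mahdavi \cite{AGHJM25} and by Gupta and Traub \cite{GT25}.

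For the \emph{forest} version of downwards monotone problems, the ratio $\frac32$ is known by work of Cou\"etoux \cite{Cou11} and of Davis and Williamson \cite{DW12}; see also \cite{RWY26}. Their algorithm, like ours, weights an edge according to the types of the components that it joins. Doubling its output does not give a guarantee below $2$ for cycles.

We bound the cost of parity correction by exhibiting a fractional join, following Wolsey \cite{Wol80}. The idea of mixing the tree with an optimum solution, so that cuts with three tree edges are covered by the tree alone, comes from the Path TSP. It underlies Hoogeveen's ratio $\frac53$ \cite{Hoo91} and the analysis of An, Kleinberg, and Shmoys \cite{AKS15}.

\subsection{Structure of the Paper}

Section~\ref{sec:overview} describes the algorithm and outlines its analysis. Section~\ref{sec:plan} establishes the properties of the delayed merge plan, and Section~\ref{sec:parity} bounds the cost of parity correction. We combine these tools in Section~\ref{sec:depots} to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:location}. The last three sections are independent of each other. They contain the proofs of Theorems~\ref{thm:monotone}, \ref{thm:lower}, and~\ref{thm:proper}, in this order.

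\section{Overview of our Techniques}\label{sec:overview}

We write $\delta(U)$ for the set of edges with exactly one endpoint in $U$, and $X+Y$ for the multiset union of two edge sets. Edges of a multiset are always counted with multiplicity. For an edge set $F$, let $\mathrm{odd}(F)$ be the set of vertices of odd degree in $(V,F)$. A \emph{$T$-join} is an edge set $J$ with $\mathrm{odd}(J)=T$. We identify connected components with their vertex sets.

\subsection{Growing a Forest with Delayed Merges}

Let $f$ be downwards monotone. The reader may think of the Multi-Depot TSP, where a set is active if it has no depot. We grow a forest over time, and call a vertex active or inactive according to its current component. Every edge carries a \emph{load}, which increases at the following rate.

\begin{definition}[rate]\label{def:rate}
The \emph{rate} of an edge is $1$ if it joins two different active components, $\alpha$ if it joins an active and an inactive component, and $0$ otherwise. An edge is \emph{tight} if its load equals its cost.
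\end{definition}

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm 1: Parity Correction with Delayed Merges}
\begin{enumerate}
\item Set $F=\emptyset$, set the time $t=0$, and set all loads to $0$.
\item While $(V,F)$ has an active component: if there is a tight edge of positive rate, insert one such edge into $F$. Otherwise, increase $t$ at unit speed and every load at its rate, until there is such an edge.
\item Examine the edges of $F$ in reverse order of insertion. Delete an edge if both components arising from its removal are inactive.
\item Compute a cheapest $\mathrm{odd}(F)$-join $J$. Shortcut an Euler tour of each component of $(V,F+J)$ to a cycle, and return these cycles.
\end{enumerate}
\end{minipage}}
\end{center}

The output is feasible, because every component of $(V,F+J)$ contains a component of $(V,F)$ and is therefore inactive. By the triangle inequality, it costs at most $c(F)+c(J)$.

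In the language of \cite{PT26}, a merge plan is a family of partitions that become coarser as time passes, and its value is the integral over time of the number of parts minus one. For the Multi-Depot TSP, Step~2 defines a merge plan $\cM_\alpha$ on $G/D$: its parts are the active components, together with one \emph{root part} that collects all inactive vertices. The plan $\cM_1$ follows Kruskal's algorithm. Up to the unit of time, it is the canonical merge plan of \cite{PT26}. For $\alpha<1$, merges with the root part are delayed.

The delay must apply to all edges entering the root part. If we only slowed down edges incident to depots, then placing a client next to each depot would undo the effect.

\subsection{The Obstacle to Parity Correction}

Let $H$ be an optimum solution. The edges of $F$ that cause trouble are the following.

\begin{definition}[bridge]\label{def:bridge}
An edge $e\in F$ is a \emph{bridge} if some cut $\delta(U)$ contains no edge of $H$ and satisfies $F\cap\delta(U)=\{e\}$. We denote the set of bridges by $B$.
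\end{definition}

The join has to cross such a cut, and $H$ is of no help there. In Section~\ref{sec:parity} we show that this is the only obstacle: if $c(F)+\kappa\,c(B)\le c(H)$ for a constant $\kappa>0$, then the ratio is below $2$. The algorithm does not know $B$, so it has to choose $F$ such that this inequality holds for the unknown solution $H$.

\subsection{Paying for the Bridges}

We prove the inequality separately for each point in time, by comparing rates. For the Multi-Depot TSP, there are two kinds of bridges, and they are paid for in different ways.

A bridge that enters the root part has rate $\alpha$. An active component contributes $1$ to the value of the merge plan, so each such forest edge leaves a saving of $1-\alpha$. This saving is positive only if there is a delay.

The bridges between active components form a forest on the cycles of $H$ that contain an active vertex. Each of these cycles also contains a depot, so it crosses the boundary of the root part twice. This raises the rate of $H$ by $2\alpha-1$ per cycle, which is positive only if the delay is not too long.

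Thus we need $\kappa\alpha\le1-\alpha$ and $\kappa\le2\alpha-1$. The largest such $\kappa$ is $\sqrt2-1$, attained for $\alpha=\frac1{\sqrt2}$.

\section{Properties of the Delayed Merge Plan}\label{sec:plan}

In this section $f$ is downwards monotone and $\alpha\in[\frac12,1]$. From now on, $F$ denotes the forest after Step~3, and $H$ is the edge multiset of a fixed optimum solution.

Supersets of inactive sets are inactive, so an edge of rate $0$ keeps this rate forever. Moreover, time does not advance while some tight edge has positive rate. Hence no load ever exceeds the cost of its edge.

\begin{observation}\label{obs:time}
For $\alpha\in\{\frac1{\sqrt2},\frac{\sqrt5-1}{2}\}$, Algorithm~1 runs in polynomial time.
\end{observation}
\begin{proof}
An active component differs from $V$, so some edge has positive rate in every iteration of Step~2. There are at most $|V|-1$ insertions. Scale the costs to integers. An edge $e$ becomes tight either at time $c(e)$ or at time $\tau+(c(e)-\tau)/\alpha$, where $\tau$ is the time at which its first endpoint became inactive. This $\tau$ is $0$ or the time of an earlier insertion. Since $1/\alpha$ is $\sqrt2$ or $\frac{1+\sqrt5}2$, induction shows that all these times have the form $a+b/\alpha$ for integers $a,b$ of polynomial length. They can thus be compared exactly. Step~4 takes polynomial time by Theorem~\ref{thm:EJ} below.
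\end{proof}

Let $t^*$ be the time at which Step~2 ends. A time $t\in(0,t^*)$ is \emph{regular} if no edge is inserted at time $t$; only finitely many times are not regular. For regular $t$, let $\cS^t$ be the partition of $V$ into the components at time $t$, and let $r_t(X)$ be the total rate of an edge multiset $X$ at that time. Inserted edges are tight, and no edge is overloaded. Therefore,
\begin{equation}\label{eq:integrals}
c(X)=\int_0^{t^*}r_t(X)\,dt\quad\text{for all }X\subseteq F,
\qquad\text{and}\qquad
c(H)\ \ge\ \int_0^{t^*}r_t(H)\,dt .
\end{equation}

For a regular time $t$, we use the following notation, where activity always refers to time $t$.
\begin{itemize}
\item $F_t$ is the set of edges of $F$ inserted after time $t$, and $n_t=|F_t|$.
\item $q_t$ is the number of edges in $F_t$ with an inactive endpoint.
\item $B_t$ is the set of bridges in $F_t$ with two active endpoints.
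\item $m_t$ is the number of \emph{mixed} cycles of $H$, that is, cycles containing both an active and an inactive vertex.
\end{itemize}

\begin{observation}\label{obs:rates}
We have $r_t(F)=n_t-(1-\alpha)q_t$ and $r_t(B)\le|B_t|+\alpha q_t$.
\end{observation}
\begin{proof}
An edge inserted before time $t$ has rate $0$. An edge in $F_t$ has positive rate when it is inserted, and hence also at time $t$. This rate is $\alpha$ if one endpoint is inactive, and $1$ otherwise.
\end{proof}

The next lemma gives our lower bound on the optimum.

\begin{lemma}\label{lem:lower}
Let $t$ be regular. If $S\in\cS^t$ is active, then every cycle of $H$ that meets $S$ has at least two edges in $\delta(S)$. Moreover,
\[
r_t(H)\ \ge\ \frac12\sum_{S\in\cS^t\text{ active}}|H\cap\delta(S)|\ +\ (2\alpha-1)\,m_t .
\]
\end{lemma}
\begin{proof}
The vertex set of a cycle of $H$ is an inactive set, so it is not contained in $S$. This proves the first claim. Let $a$ be the number of edges of $H$ of the first type in Definition~\ref{def:rate}, and let $b$ be the number of the second type. The sum in the statement equals $2a+b$. Every mixed cycle has at least two edges between an active and an inactive vertex, so $b\ge2m_t$. Consequently,
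\[
r_t(H)\ =\ a+\alpha b\ =\ \tfrac12(2a+b)+\bigl(\alpha-\tfrac12\bigr)b\ \ge\ \tfrac12(2a+b)+(2\alpha-1)m_t .\qedhere
\]
\end{proof}

For the Multi-Depot TSP, integrating this inequality shows that the value of $\cM_\alpha$ is at most $\opt-(2\alpha-1)\int_0^{t^*}m_t\,dt$. In particular, the delayed plan is still a lower bound.

\section{Parity Correction}\label{sec:parity}

The goal of this section is to bound the cost of the join in terms of the bridges. We use the following classical result.

\begin{theorem}[Edmonds and Johnson \cite{EJ73}]\label{thm:EJ}
Let $T\subseteq V$ have even cardinality and let $c\ge0$. A cheapest $T$-join can be computed in polynomial time. Its cost is at most $\sum_{e}c(e)z_e$ for every $z\in\mathbb R_{\ge0}^E$ that satisfies $z(\delta(U))\ge1$ whenever $|U\cap T|$ is odd.
\end{theorem}

The next lemma makes no assumption on how the forest was obtained.

\begin{lemma}\label{lem:join}
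Let $F$ be a forest, let $H$ be an edge multiset in which all degrees are even, and let $B$ be as in Definition~\ref{def:bridge}. Suppose that $c(F)+\kappa\,c(B)\le c(H)$ for some $\kappa\in[0,\frac12]$. Then a cheapest $\mathrm{odd}(F)$-join $J$ satisfies
\[
c(F)+c(J)\ \le\ \frac{2+\kappa}{1+\kappa}\;c(H).
\]
\end{lemma}
\begin{proof}
Let $\theta=\frac{\kappa}{1+\kappa}\le\frac13$. Writing $\chi^X$ for the vector of multiplicities of $X$, define
\[
z\ =\ (1-2\theta)\,\chi^F+\theta\,\chi^H+2\theta\,\chi^B .
\]
Consider a set $U$ with $|U\cap\mathrm{odd}(F)|$ odd. Then $|F\cap\delta(U)|$ is odd. If this number is at least $3$, we have $z(\delta(U))\ge3(1-2\theta)\ge1$. Otherwise $F\cap\delta(U)$ consists of a single edge $e$. If $H$ has an edge in $\delta(U)$, it has at least two, because its degrees are even. If it has none, then $e\in B$. In both cases, $z(\delta(U))\ge(1-2\theta)+2\theta=1$.

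Theorem~\ref{thm:EJ} and the identity $\theta=(1-\theta)\kappa$ now yield
\[
c(F)+c(J)\ \le\ (2-2\theta)\bigl(c(F)+\kappa\,c(B)\bigr)+\theta\,c(H)\ \le\ (2-\theta)\,c(H)\ =\ \frac{2+\kappa}{1+\kappa}\,c(H).\qedhere
\]
\end{proof}

Together with \eqref{eq:integrals}, this reduces the analysis to an inequality between rates.

\begin{corollary}\label{cor:rates}
Let $\kappa\in[0,\frac12]$. If $r_t(F)+\kappa\,r_t(B)\le r_t(H)$ at every regular time $t$, then Algorithm~1 returns a solution of cost at most $\frac{2+\kappa}{1+\kappa}\,\opt$.
\end{corollary}

We will count bridges using the following fact.

\begin{observation}\label{obs:acyclic}
Let $B'\subseteq B$, and let $X$ be a sub-multiset of $(F\setminus B')+H$. After contracting the components of $(V,X)$, the edges of $B'$ form a forest. In particular, there are no loops or parallel edges among them.
\end{observation}
\begin{proof}
Let $e\in B'$ and let $\delta(U)$ be a cut as in Definition~\ref{def:bridge}. It contains no edge of $X$, so it is also a cut of the contracted graph. As $e$ is the only edge of $B'$ in this cut, $e$ lies on no cycle formed by edges of $B'$.
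\end{proof}

\section{The Multi-Depot TSP}\label{sec:depots}

In this section, the active sets are those without a depot. All that remains for Theorem~\ref{thm:main} is the following count.

\begin{lemma}\label{lem:depots}
At every regular time $t$, there are exactly $n_t$ active components, and $|B_t|\le m_t$.
\end{lemma}

We first derive the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~1 with $\alpha=\frac1{\sqrt2}$, and let $\kappa=\sqrt2-1$. Then $\kappa=2\alpha-1$ and $\kappa\alpha=1-\alpha$. For every regular time $t$, Observation~\ref{obs:rates} and Lemma~\ref{lem:depots} give
\[
r_t(F)+\kappa\,r_t(B)\ \le\ n_t-(1-\alpha)q_t+\kappa\,(m_t+\alpha q_t)\ =\ n_t+(2\alpha-1)\,m_t .
\]
By Lemma~\ref{lem:lower}, each of the $n_t$ active components is left by at least two edges of $H$, and the right-hand side is at most $r_t(H)$. Corollary~\ref{cor:rates} thus bounds the ratio by $\frac{2+\kappa}{1+\kappa}=1+\frac1{\sqrt2}$. The running time is polynomial by Observation~\ref{obs:time}.
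\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:depots}]
Two inactive components are never joined, so at the end of Step~2 every component contains exactly one depot. Hence Step~3 deletes nothing. The graph with node set $\cS^t$ and edge set $F_t$ is therefore a forest in which every tree has exactly one inactive node. Its number of edges, which is $n_t$, equals its number of active nodes.

By Observation~\ref{obs:acyclic} with $X=H$, the edges of $B_t$ form a forest on the cycles of $H$. A cycle containing an endpoint of such an edge has an active vertex. It also has a depot, which is inactive, and so it is mixed. The forest thus touches at most $m_t$ nodes, which implies $|B_t|\le m_t$.
\end{proof}

Opening costs can be absorbed into the metric.

\begin{proof}[Proof of Corollary~\ref{cor:location}]
Let $o_i\ge0$ be the opening cost of depot $i$, and set $o_v=0$ for clients $v$. For $u\ne v$, define $c'(u,v)=c(u,v)+\frac12(o_u+o_v)$. These costs satisfy the triangle inequality. A cycle through depot $i$ and at least one client has $c'$-cost equal to its $c$-cost plus $o_i$, while a single-vertex cycle costs nothing. Several tours from the same depot can be shortcut to one. Hence Location Routing is the Multi-Depot TSP with costs $c'$, and Theorem~\ref{thm:main} applies.
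\end{proof}

\section{Downwards Monotone Functions}\label{sec:monotone}

The goal of this section is to prove Theorem~\ref{thm:monotone}. The new difficulty is that a cycle of $H$ may consist entirely of active vertices. Bridges between such cycles are not accounted for by $m_t$, and we need Step~3 to control them.

Fix a regular time $t$. Let $\Gamma$ be the forest with node set $\cS^t$ and edge set $F_t$. We first find a substitute for the depots.

\begin{lemma}\label{lem:centers}
In each tree of $\Gamma$ we can choose a node, called its \emph{center}, such that the following holds when all edges are oriented towards the centers.
\begin{enumerate}
\item[(i)] For every $e\in F_t$, the union $U_e$ of all nodes whose path to the center uses $e$ is an active set.
\item[(ii)] Every node other than a center is active and induces a connected subgraph of $(V,F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
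Let $F'$ consist of $F_t$ and all edges inserted before time $t$. This is the forest that Step~3 holds just after examining the edges inserted after time $t$.

Removing an edge $e\in F_t$ splits its tree in $\Gamma$ into two subtrees, the \emph{sides} of $e$. We call a side active or inactive according to the union of its nodes. When Step~3 examined $e$, the current forest contained $F'$, and $e$ was kept. By monotonicity, at least one side of $e$ is active.

Within one tree of $\Gamma$, any two inactive sides intersect. Otherwise one of them would be contained in the side opposite to the other, and some edge would have two inactive sides. Pairwise intersecting subtrees of a tree have a common node. We choose such a node as the center, or any node if no side is inactive. This proves (i).

Now let $S$ be a node that is not a center, and let $e$ be its outgoing edge. Then $S\subseteq U_e$ is active. The edges inserted before time $t$ contain a spanning tree of $S$; let $g$ be one of its edges. Since $e$ is the only edge of $F'$ leaving $U_e$, one of the two components created by removing $g$ from $F'$ lies inside $U_e$. When Step~3 examines $g$, the current forest is a subset of $F'$. Hence removing $g$ would create an active component, and $g$ is kept. This proves (ii).
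\end{proof}

Exactly $n_t$ nodes are not centers, one for each edge of $F_t$. A center may be active, and we define
\[
s_t\ =\ \frac12\sum_{S\text{ active center}}|H\cap\delta(S)| .
\]
By Lemma~\ref{lem:lower}, at most $s_t$ cycles of $H$ meet an active center, and
\begin{equation}\label{eq:monotone-lower}
r_t(H)\ \ge\ n_t+s_t+(2\alpha-1)\,m_t .
\end{equation}
The following bound takes the place of Lemma~\ref{lem:depots}.

\begin{lemma}\label{lem:monotone}
We have $|B_t|\le m_t+2s_t+q_t$.
\end{lemma}

Given this lemma, the theorem follows by a short calculation.

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Run Algorithm~1 with $\alpha=\frac{\sqrt5-1}2$, and let $\kappa=\sqrt5-2$. Then $\kappa=2\alpha-1$, $\kappa(1+\alpha)=1-\alpha$, and $2\kappa\le1$. Observation~\ref{obs:rates}, Lemma~\ref{lem:monotone}, and \eqref{eq:monotone-lower} imply
\begin{align*}
r_t(F)+\kappa\,r_t(B)\ &\le\ n_t-(1-\alpha)q_t+\kappa\bigl(m_t+2s_t+(1+\alpha)q_t\bigr)\\
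&=\ n_t+2\kappa\,s_t+(2\alpha-1)\,m_t\ \le\ r_t(H).
\end{align*}
By Corollary~\ref{cor:rates}, the ratio is at most $\frac{2+\kappa}{1+\kappa}=\frac{5+\sqrt5}4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:monotone}]
A \emph{piece} is a component of $(V,(F\setminus B_t)+H)$ that contains an endpoint of an edge in $B_t$. A piece that meets a cycle of $H$ contains that cycle. By Lemma~\ref{lem:centers}(ii), the same holds for every node of $\Gamma$ that is not a center. We distinguish three types of pieces:
\begin{itemize}
\item type 1: the piece meets an active center;
\item type 2: it is not of type 1 and contains a mixed cycle;
\item type 3: all other pieces.
\end{itemize}
Let $p_i$ be the number of pieces of type $i$. Distinct pieces contain distinct cycles, so $p_1\le s_t$ and $p_2\le m_t$. By Observation~\ref{obs:acyclic}, the edges of $B_t$ form a forest on the pieces. Thus
\begin{equation}\label{eq:pieces}
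|B_t|\ \le\ p_1+p_2+p_3 .
\end{equation}

Orient $F_t$ as in Lemma~\ref{lem:centers}. An \emph{exit} of a piece $Y$ is an edge of $F_t$ whose tail lies in $Y$ and that either belongs to $B_t$ or has an inactive head. No edge is an exit of two pieces, so there are at most $|B_t|+q_t$ exits in total.

Let $Y$ be a piece of type 2 or 3. We claim that every active vertex $v\in Y$ lies in $U_e$ for some exit $e$ of $Y$. The node containing $v$ is not a center, because $Y$ is not of type 1. Hence this node is contained in $Y$ and has an outgoing edge. If that edge is not an exit, then its head is an active vertex of $Y$, and we repeat the argument with the head. As $\Gamma$ is a forest, we eventually find an exit $e$ on the path from the node of $v$ to its center. This proves the claim.

Every piece contains an active vertex, namely an endpoint of an edge in $B_t$. So every piece of type 2 has an exit. Now let $Y$ be of type 3, and let $C$ be the cycle of $H$ through an active vertex of $Y$. Since $C$ is not mixed, all its vertices are active. If $Y$ had only one exit $e$, the claim would place all of them in the active set $U_e$. This is impossible, because the vertex set of $C$ is inactive. Hence $Y$ has at least two exits.

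Counting exits and using \eqref{eq:pieces}, we obtain
\[
p_2+2p_3\ \le\ |B_t|+q_t\ \le\ p_1+p_2+p_3+q_t ,
\]
that is, $p_3\le p_1+q_t$. Substituting this into \eqref{eq:pieces} gives $|B_t|\le2p_1+p_2+q_t\le2s_t+m_t+q_t$.
\end{proof}

\section{Lower Bound for the Algorithm}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. It follows from two families of instances, one for each kind of bridge. In both, the metric is the shortest path metric of the graph that we describe, and the way in which ties are broken does not matter. The first family punishes a delay that is too short.

\begin{lemma}
The ratio of Algorithm~1 is at least $1+\alpha$.
\end{lemma}
\begin{proof}
Let $k\ge3$ and $0<\epsilon<\alpha/2$. Take a cycle on clients $v_1,w_1,\dots,v_k,w_k$ in which each edge $v_iw_i$ has length $1$ and each edge $w_iv_{i+1}$ has length $1+\epsilon$, with indices modulo $k$. Attach a depot $d_i$ to $v_i$ by an edge of length $\alpha(1-\epsilon)$. Serving all clients from $d_1$ shows that $\opt\le k(2+\epsilon)+2\alpha$.

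The first edges to become tight are the edges $d_iv_i$, at time $1-\epsilon$. Afterwards only the vertices $w_i$ are active. At this moment, the cost of $v_iw_i$ exceeds its load by $\epsilon$. This difference is at least $2\epsilon$ for every other edge from $w_i$ to an inactive vertex, and at least $1$ for every edge $w_iw_j$. Since $\epsilon/\alpha<1$, the edges $v_iw_i$ become tight next. Thus $F$ consists of the $k$ paths $d_iv_iw_i$.

In the underlying graph, every $\mathrm{odd}(F)$-join consists of all depot edges and one of the two perfect matchings of the cycle. So $F$ itself is the unique cheapest join there. Replacing the edges of $J$ by shortest paths must therefore give exactly $F$. Hence the algorithm returns the $k$ cycles on $\{d_i,v_i,w_i\}$, of total cost $2k(1+\alpha(1-\epsilon))$. Letting $k\to\infty$ and $\epsilon\to0$ completes the proof.
\end{proof}

The second family punishes a delay that is too long.

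\begin{lemma}
The ratio of Algorithm~1 is at least $1+\frac1{2\alpha}$.
\end{lemma}
\begin{proof}
Let $b=\alpha+\epsilon$ with $0<\epsilon\le\frac12$. For $i=1,\dots,k$, take a path from $u_i$ to $v_i$ on four clients whose three edges have length $\frac{2b}3\le1$. Join a depot $d_i$ to both $u_i$ and $v_i$ by edges of length $b$. For $i<k$, add an edge $v_iu_{i+1}$ of length $1$. Serving each path from its own depot shows that $\opt\le4bk$.

Up to and including time $1$, every edge incident to a depot has load at most $\alpha<b$, so all clients remain active. The edges of length at most $1$ between clients connect all clients, so they end up in a single component. Step~3 deletes nothing, and hence $u_1$ and $v_k$ lie on the same cycle of the output. Their distance is $2bk+k-1$, so this cycle costs at least $4bk+2k-2$. Again we let $k\to\infty$ and $\epsilon\to0$.
\end{proof}

Finally, $\max\{\alpha,\frac1{2\alpha}\}\ge\frac1{\sqrt2}$, because the product of the two numbers is $\frac12$. This concludes the proof of Theorem~\ref{thm:lower}.

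\section{Proper Functions}\label{sec:proper}

In this section we prove Theorem~\ref{thm:proper} by showing that, for a proper function, a minimal forest has no bridges at all. We obtain the forest from the following result.

\begin{theorem}[Goemans and Williamson \cite{GW95}]\label{thm:GW}
For a proper function $f$, one can compute in polynomial time a forest $F$ such that all components of $(V,F)$ are inactive and
\[
c(F)\ \le\ 2\cdot\min\Bigl\{\sum_{e}c(e)x_e\ :\ x\ge0,\ x(\delta(S))\ge1\text{ for all active }S\Bigr\}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
Compute $F$ as in Theorem~\ref{thm:GW}, and delete edges as long as all components remain inactive. Then apply Step~4 of Algorithm~1. The result is feasible, because disjoint unions of inactive sets are inactive.

Let $H$ be an optimum solution. A nonempty set $U$ with $H\cap\delta(U)=\emptyset$ is a disjoint union of vertex sets of cycles of $H$, and is therefore inactive. So $H$ has at least two edges leaving every active set. Theorem~\ref{thm:GW} with $x=\frac12\chi^H$ yields $c(F)\le c(H)$.

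Suppose that $e\in F$ is a bridge, with a cut $\delta(U)$ as in Definition~\ref{def:bridge}. Then $U$ and $V\setminus U$ are inactive. Let $K$ be the component of $(V,F)$ containing $e$. Deleting $e$ splits it into $K\cap U$ and $K\setminus U$. The set $U\setminus K$ is a possibly empty union of components of $(V,F)$. Hence
\[
V\setminus(K\cap U)\ =\ (V\setminus U)\cup(U\setminus K)
\]
is a disjoint union of inactive sets, and by symmetry of $f$ the set $K\cap U$ is inactive. Exchanging the roles of $U$ and $V\setminus U$ shows that $K\setminus U$ is inactive as well. But then we would have deleted $e$.

We conclude that $B=\emptyset$. Lemma~\ref{lem:join} applies with $\kappa=\frac12$ and gives $c(F)+c(J)\le\frac53\,c(H)$.
\end{proof}

\end{document}
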